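\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal estimation of the jump rate at every point\\ in mean field systems of neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the spiking rate $f$ at a potential value $x^*$ from a mean field system of $N$ neurons observed during a fixed time. For H\"older regularity $\beta\ge1$, we determine the order of the optimal risk for every $N$, every point $x^*$ and every initial law. Resets are allowed if the rate is bounded from below. The optimal risk is given by a modulus of continuity of the occupation measure of the limit neuron, and a single local polynomial estimator attains it. For a common initial potential and no reset, it is of order $(|F(x^*)|/N)^{2\beta/(2\beta+1)}+1/N$ along the whole limit trajectory, equilibria included, where $F$ is the limit vector field. In particular, the rate obtained by Duarte, Laxa, L\"ocherbach and Loukianova is minimax, as they conjectured. For $\beta<1$ we show that the description by the modulus is false. The same estimator remains optimal in probability, with a rate given by its random bandwidth.
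\end{abstract}

\section{Introduction}

In stochastic models of large neural populations, each neuron fires at a rate $f$ that depends on its membrane potential, and each spike shifts the other potentials by an amount of order $1/N$. As $N\to\infty$, the neurons become independent copies of a limit process. We ask how accurately $f(x^*)$ can be recovered from a recording over a fixed interval $[0,T]$, and whether the limit process determines this accuracy.

The nonparametric problem was introduced by Duarte, Laxa, L\"ocherbach and Loukianova \cite{DLLL}. In their setting, all neurons start from one value $x_0$ and there is no reset, so that the limit solves an ordinary differential equation $dx_t=F(x_t)dt$. They take $x^*$ strictly between $x_0$ and $x_T$, with $|F(x^*)|$ bounded from below. For H\"older regularity $\beta\ge1$, they bound the quadratic risk of a kernel estimator by $CN^{-2\beta/(2\beta+1)}$, in restriction to an event of probability tending to one, and they prove a central limit theorem. They conjecture that this rate is optimal, and they point out that their method does not apply at equilibria.

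We prove this conjecture as a special case of a result that imposes no condition on $x^*$ or on the initial law. Let $m^f$ be the mean occupation measure of the limit neuron during $[0,T]$, and put
\begin{equation}\label{eq:omega}
\omega_N(f)=\sup\Big\{|g(x^*)|:\ \|g\|_{C^\beta}\le1,\ N\int g^2\,dm^f\le1\Big\}.
\end{equation}
Theorem \ref{theo:main} provides, for $\beta\ge1$, an estimator whose error is at most $C\omega_N(f)$ in every $L^p$, without restriction to an event. It also shows that no estimator does better, even when $f$ is known up to two possibilities. In the model of \cite{DLLL} we find, for all $x^*$ on the limit trajectory,
\[
\omega_N(f)^2\asymp\min\Big\{1,\ \Big(\frac{|F(x^*)|}{N}\Big)^{\frac{2\beta}{2\beta+1}}+\frac1N\Big\}.
\]
Estimation thus becomes easier as the flow slows down, and the rate is parametric as soon as $|F(x^*)|\le N^{-1/(2\beta)}$.

Let us explain the two main difficulties. First, $m^f$ is unknown and may be very irregular: it can have atoms, gaps or clusters at several scales. The Gram matrix of a local polynomial fit is then nearly singular, and the usual bias bound is useless. We choose the bandwidth through the smallest eigenvalue of this matrix. By interpolating $f$ at the roots of the corresponding eigenvector, viewed as a polynomial, we show that the same eigenvalue also controls the bias (Proposition \ref{prop:bias}).

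Second, the potentials fluctuate around their limit at scale $N^{-1/2}$, so a small window can be occupied very differently in the finite system and in the limit. We do not compare occupation times directly. We compare the quadratic forms $\int g^2$ on finite dimensional spaces of Lipschitz functions, after adding a penalty. At this level the fluctuations cost only a random factor with bounded moments (Proposition \ref{prop:occ}).

The second argument needs $\beta\ge1$, and so does the result: we give a counterexample for each $\beta<1$. In that range, Theorem \ref{theo:rough} characterizes the optimal error through the finite system instead, and gives the minimax rate $N^{-2\beta/(2\beta+1)}$ at regular points. Throughout, $\beta$ is known and our bounds match up to constants. We treat neither adaptation to $\beta$ nor sharp constants.

We end with the related literature. Duarte, Loukianova and Velleret \cite{DLV} recently proved local asymptotic normality for a finite dimensional parameter of $f$, with resets and rates bounded from below. Hodara, Krell and L\"ocherbach \cite{HKL} study the nonparametric problem for fixed $N$ as $T\to\infty$. For interacting diffusions we refer to Della Maestra and Hoffmann \cite{DMH}. Our treatment of resets adapts the change of measure used there and by Lacker \cite{Lacker}.

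Describing risks by a modulus of continuity goes back to Donoho and Liu \cite{DL}, and the two-point benchmark at a given function to Cai and Low \cite{CL}. In regression, bandwidths driven by the local amount of data were used by Guerre \cite{Guerre}. Ga\"iffas \cite{Gaiffas} obtained minimax rates for regularly varying designs, and Schmidt-Hieber and Zamolodtchikov \cite{SHZ} obtained local rates for Lipschitz functions under doubling designs. Random rates expressed through occupation times appear in Delattre and Ga\"iffas \cite{DG}. We have not found the eigenvalue rule, or its optimality for arbitrary designs, in this literature.

\medskip
\textbf{Organisation of the paper.} Section \ref{sec:2} presents the model, the estimator and the results, followed by three propositions on the estimation error. Section \ref{sec:3} compares the finite system with its limit. It rests on a strong approximation that is proved in the Appendix. The other proofs are in Section \ref{sec:4}.

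\medskip
\textbf{General notation.} We write $\beta=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$. The norm $\|g\|_{C^\beta}$ is the maximum of $\|g\|_\infty,\dots,\|g^{(k)}\|_\infty$ and of the $\alpha$-H\"older constant of $g^{(k)}$. For $\beta\ge1$ it dominates the Lipschitz constant $\|g\|_{Lip}$. We put $\mu(g)=\int g\,d\mu$.

Unless stated otherwise, positive constants $c,C,C_p$, and those implied by $\asymp$, depend only on $\beta,l,L,T,\|b\|_{Lip},\nu$ and the cut-off $\chi$ introduced below. They do not depend on $N$, $f$, $x^*$ or the initial law. A random variable \emph{has bounded moments} if its $L^p$ norm is at most such a constant $C_p$, for every $p\ge1$.

\section{Model, assumptions and main results}\label{sec:2}

\subsection{The model}

Let $N\ge2$, and let $\pi^1,\dots,\pi^N$ be independent Poisson random measures on $\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$. The potentials $X^i=X^{N,i}$ solve
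\begin{equation}\label{eq:system}
X^i_t=X^i_0+\int_0^tb(X^i_s)ds+\int_{]0,t]}\big(r(X^i_{s-})-X^i_{s-}\big)dZ^i_s+\sum_{j\ne i}A^j_t,
\end{equation}
where
\[
Z^i_t=\int_{]0,t]\times\R_+\times\R}\ind_{\{z\le f(X^i_{s-})\}}\,d\pi^i,\qquad
A^i_t=\frac1N\int_{]0,t]\times\R_+\times\R}u\,\ind_{\{z\le f(X^i_{s-})\}}\,d\pi^i .
\]
Thus $Z^i$ counts the spikes of neuron $i$, and a spike moves its own potential from $x$ to $r(x)$. The choice $r=\id$ gives the dynamics of \cite{DLLL}, while $r\equiv0$ is the usual reset.

\begin{assumption}\label{ass:1}
The drift $b$ is Lipschitz and $\|r\|_{Lip}\le1$. The probability measure $\nu$ has moments of all orders, and we put $w=\int u\,\nu(du)$. The $X_0^i$ are i.i.d., with an arbitrary law $\nu_0$, and independent of the $\pi^j$.
\end{assumption}

We fix $l,L>0$ and consider rates in the class
\[
H(\beta,L)=\{f:\R\to\R_+:\ \|f\|_{C^\beta}\le L\}.
\]
Since $f$ is bounded, \eqref{eq:system} can be solved from one spike to the next. We write $\Pr^f$ and $\E^f$ for the corresponding law and expectation.

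For bounded Lipschitz $f$, the limit neuron is the unique solution (see the Appendix) of
\begin{equation}\label{eq:limit}
\bar X_t=X^1_0+\int_0^t\big(b(\bar X_s)+wa_s\big)ds+\int_{]0,t]\times\R_+\times\R}\big(r(\bar X_{s-})-\bar X_{s-}\big)\ind_{\{z\le f(\bar X_{s-})\}}\,d\pi^1,
\end{equation}
where $a_s=\E f(\bar X_s)$. Its occupation measure $m=m^f$ is defined by $m(g)=\E\int_0^Tg(\bar X_t)dt$. If $r=\id$ and $\nu_0=\delta_{x_0}$, then $\bar X_t=x_t$ solves $dx_t=F(x_t)dt$ with $F=b+wf$.

In the presence of resets, we need a positive rate, as in \cite{DLV}.

\begin{assumption}\label{ass:2}
Either $r=\id$, or $\inf f\ge l$.
\end{assumption}

\subsection{Observation scheme, estimator and main results}

We observe the potentials, the spike times of each neuron and the synaptic weights on $[0,T]$, and denote by $(\mathcal F_t)$ the resulting filtration. If $r=\id$ and $\nu(\{0\})=0$, all of this can be read from the potentials, so this is the scheme of \cite{DLLL}. Our estimator uses only the two measures
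\[
\Lambda(g)=\sum_{i=1}^N\int_0^Tg(X^i_t)dt,\qquad Y(g)=\sum_{i=1}^N\int_{]0,T]}g(X^i_{t-})dZ^i_t .
\]

Fix an even $C^\infty$ function $\chi$, nonincreasing on $\R_+$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty[$. Put $\chi_h(x)=\chi((x-x^*)/h)$ and $\mathcal D=\{2^{-j}:j\ge0\}$. We define $K_h=\chi_h^2$ for $h\in\mathcal D$, and extend $h\mapsto K_h$ to $]0,1]$ by linear interpolation. Then $K_h$ is continuous and nondecreasing in $h$, and
\begin{equation}\label{eq:K}
\chi_{h/2}^2\le K_h\le\ind_{[x^*-2h,\,x^*+2h]} .
\end{equation}

Let $\mathcal P$ be the space of polynomials $P(x)=\sum_{j=0}^kc_j(x-x^*)^j$. We put
\[
[P]_h^2=\sum_{j=0}^kc_j^2h^{2(j-\beta)},\qquad
\hat\lambda(h)=\min_{P\in\mathcal P\setminus\{0\}}\frac{\Lambda(P^2K_h)}{[P]_h^2}.
\]
So $\hat\lambda(h)$ is $h^{2\beta}$ times the smallest eigenvalue of the local Gram matrix. It is continuous and at most $NTh^{2\beta}$. Since $\beta-j\ge\alpha$ for $j\le k$, we also have
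\begin{equation}\label{eq:growth}
\hat\lambda(h')\ge(h'/h)^{2\alpha}\hat\lambda(h)\qquad\text{for }h\le h'\le1 .
\end{equation}
The bandwidth and the estimator are
\begin{gather}
\hat h=\max\{h\in\,]0,1]:\hat\lambda(h)\le1\},\notag\\
\hat P=\mathop{\rm argmin}_{P\in\mathcal P}\big\{\Lambda(P^2K_{\hat h})-2Y(PK_{\hat h})+[P]_1^2\big\},\qquad \hat f_N=\hat P(x^*).\label{eq:est}
\end{gather}
No knowledge of $b$, $r$, $\nu$, $\nu_0$, $l$ or $L$ is required. Below, $\inf_{\hat\theta}$ runs over all estimators, including those that use this knowledge.

\begin{theorem}\label{theo:main}
Let $\beta\ge1$, $N\ge2$, $x^*\in\R$ and $f\in H(\beta,L)$, and suppose that Assumptions \ref{ass:1} and \ref{ass:2} hold. Define $\omega_N(f)$ by \eqref{eq:omega}.
\begin{enumerate}[a)]
\item For every $p\ge1$,
\[
\E^f|\hat f_N-f(x^*)|^p\le C_p\,\omega_N(f)^p .
\]
\item If $f(x^*)\ge l$ and $0<\delta\le1$, there exists a rate $f_1\ge0$, with $f_1-f$ smooth, such that $\|f_1-f\|_{C^\beta}\le\delta$, $\omega_N(f_1)\asymp\omega_N(f)$ and
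\[
\inf_{\hat\theta}\ \max_{\varphi\in\{f,f_1\}}\E^{\varphi}|\hat\theta-\varphi(x^*)|^2\ge c\,\delta^2\,\omega_N(f)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:local}
Smoothness is needed only where the limit neuron goes. We shall prove item a) for all $f$ such that $0\le f\le L$, $\|f\|_{Lip}\le L$ and $f=f^\circ$ on $\supp m^f\cup\{x^*\}$, for some $f^\circ$ with $\|f^\circ\|_{C^\beta}\le L$.
\end{remark}

The next result makes the rate explicit.

\begin{theorem}\label{theo:rates}
Under Assumption \ref{ass:1}, let $\beta\ge1$, $0\le f\le L$ and $\|f\|_{Lip}\le L$.
\begin{enumerate}[a)]
\item If $r=\id$, $\nu_0=\delta_{x_0}$ and $x^*=x_t$ for some $t\in[0,T]$, then
\[
\omega_N(f)^2\asymp\min\big\{1,\ (|F(x^*)|/N)^{\frac{2\beta}{2\beta+1}}+N^{-1}\big\}.
\]
\end{enumerate}
In the remaining items, $r$ and $\nu_0$ are arbitrary, and constants may depend on the whole model and on $x^*$, but not on $N$.
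\begin{enumerate}[a)]\setcounter{enumi}{1}
\item Let $J$ be a compact interval of positive length which is contained in $\{\bar X_t:t\le T\}$ with positive probability. Then $\omega_N(f)^2\le CN^{-2\beta/(2\beta+1)}$ for every $x^*\in J$, and the reverse inequality holds for Lebesgue-almost every $x^*$.
\item If $m^f$ has a density of order $|x-x^*|^{s-1}$ near $x^*$, with $s>0$, then $\omega_N(f)^2\asymp N^{-2\beta/(2\beta+s)}$.
\item We have $\omega_N(f)\to0$ if and only if $x^*\in\supp m^f$. The sequence $N\omega_N(f)^2$ is bounded if and only if $m^f(\{x^*\})>0$.
\end{enumerate}
\end{theorem}

The exponents in c) are those found in \cite{Gaiffas} for regression.

To state the conjecture of \cite{DLLL}, take $r=\id$ and $\nu_0=\delta_{x_0}$. Let $H^*$ be the class considered there. It consists of the rates $f\in C^k$ such that $0\le f\le L$, $\|f\|_{Lip}\le L$, $x^*\in\,]x_0,x_T[$ and $|F(x^*)|\ge l$, and whose $C^\beta$ norm on $]x_0,x_T[$ is at most $L$.

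\begin{corollary}\label{cor:minimax}
Under Assumption \ref{ass:1}, let $\beta\ge1$. Suppose that $H^*$ contains a function $f_0$ with $\|f_0\|_{C^\beta}<L$, $f_0(x^*)>0$ and $|b(x^*)+wf_0(x^*)|>l$. Then, with constants that do not depend on $N$,
\[
\inf_{\hat\theta}\sup_{f\in H^*}\E^f|\hat\theta-f(x^*)|^2\asymp\sup_{f\in H^*}\E^f|\hat f_N-f(x^*)|^2\asymp N^{-\frac{2\beta}{2\beta+1}} .
\]
\end{corollary}

We now turn to rates which are not Lipschitz.

\begin{theorem}\label{theo:rough}
Under Assumption \ref{ass:1}, let $0<\beta<1$, $x^*\in\R$, $f\in H(\beta,L)$ and $h\in\,]0,1]$.
\begin{enumerate}[a)]
\item $\E^f\big[|\hat f_N-f(x^*)|^2\,\ind_{\{\hat h\le h\}}\big]\le Ch^{2\beta}$.
\item Let $\eps,\delta\in\,]0,1]$, and suppose that $f(x^*)\ge l$ and $\Pr^f(\hat h\ge h)\ge\eps$. There exists a rate $f_1\ge0$ such that $\|f_1-f\|_{C^\beta}\le\delta$, $|\Pr^{f_1}(\hat h>h)-\Pr^f(\hat h>h)|\le\eps/2$ and
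\[
\inf_{\hat\theta}\ \max_{\varphi\in\{f,f_1\}}\Pr^\varphi\big(|\hat\theta-\varphi(x^*)|\ge c\,\eps\delta\,h^\beta\big)\ge\eps/4 .
\]
\item Let $r=\id$ and $\nu_0=\delta_{x_0}$. Suppose that for some $\varrho>0$ we have $x_0\le x^*-\varrho$, $F\ge l$ on $[x_0,x^*+\varrho]$ and $\int_{x_0}^{x^*+\varrho}dx/F(x)\le T$, or that the symmetric conditions hold with $F\le-l$. Then, for large $N$ and with constants depending also on $b,x_0,x^*,\varrho$,
\[
\E^f|\hat f_N-f(x^*)|^2\le CN^{-\frac{2\beta}{2\beta+1}} .
\]
Moreover, the condition $\Pr^f(\hat h\ge h)\ge\eps$ of item b) holds with $\eps=1/2$ and $h=cN^{-1/(2\beta+1)}$. So this rate is optimal whenever $f(x^*)\ge l$.
\end{enumerate}
\end{theorem}

If $h$ is a $(1-\eps)$-quantile of $\hat h$, items a) and b) say the following. Up to constants depending on $\eps$, the error of $\hat f_N$ is at most $h^\beta$ with probability $1-2\eps$, under both $f$ and $f_1$. No estimator has a smaller order of error with probability greater than $1-\eps/4$ under both.

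\begin{remark}[\textbf{Theorem \ref{theo:main} fails for every $\beta<1$}]
Take $b=0$, $r=\id$, $\nu=\frac12(\delta_{-1}+\delta_1)$ and $\nu_0=\delta_{x^*}$. For every rate, the limit neuron stays at $x^*$, so that $\omega_N^2\le1/(NT)$. For $f\equiv1$, the process $N(X^i_t-x^*)$ is a simple random walk with jump rate $N-1$. It is at any given site with probability at most $C(Nt)^{-1/2}$. By \eqref{eq:K}, it follows that
\[
\E^f\hat\lambda(h)\le Ch^{2\beta}\sqrt N\,(1+Nh).
\]
This is at most $1/2$ for $h^{2\beta}=c\min\{N^{-1/2},N^{-3\beta/(2\beta+1)}\}$, and then $\Pr^f(\hat h\ge h)\ge1/2$. By Theorem \ref{theo:rough} b), every estimator has quadratic risk at least $ch^{2\beta}$ at $f$ or at $f_1$. Since $\beta<1$, this is of larger order than $1/N$.
\end{remark}

\subsection{Analysis of the estimation error}

After a translation, we assume from now on that $x^*=0$. We put $M(g)=Y(g)-\Lambda(fg)$. For deterministic bounded $g$, this is the terminal value of a martingale with jumps bounded by $\|g\|_\infty$ and predictable bracket $\Lambda(fg^2)\le L\Lambda(g^2)$.

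Let $h_-$ and $h_+=2h_-$ be the elements of $\mathcal D$ such that $h_-<\hat h\le h_+$. Then
\[
K:=K_{\hat h}=\vartheta_-\chi_{h_-}^2+\vartheta_+\chi_{h_+}^2,\qquad\vartheta_\pm\ge0,\quad\vartheta_-+\vartheta_+=1 .
\]
We introduce on $\mathcal P$ the quadratic forms
\[
\hat Q(P)=\Lambda(P^2K)+[P]_1^2,\qquad \hat q_h(P)=\Lambda(P^2\chi_h^2)+[P]_h^2\quad(h\in\mathcal D).
\]
Either $\hat\lambda(\hat h)=1$ or $\hat h=1$, and in both cases $[P]_{\hat h}^2\le\hat Q(P)$. Moreover, $[P]_{h_\pm}\le2^\beta[P]_{\hat h}$ and $\chi_{h_-}^2\le K$. Therefore
\begin{equation}\label{eq:forms}
\hat q_{h_-}\le C\hat Q,\qquad\vartheta_+\hat q_{h_+}\le C\hat Q .
\end{equation}
We also note that, by scaling,
\begin{equation}\label{eq:scaling}
\|P\chi_h\|_{C^\beta}\le C[P]_h\qquad(0<h\le1).
\end{equation}

Our first proposition controls the bias. It holds pathwise, whatever the measure $\Lambda$.

\begin{proposition}\label{prop:bias}
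Let $\|g\|_{C^\beta}\le1$ and $0<h\le1$. There exists $P_g\in\mathcal P$ such that
\[
P_g(0)=g(0),\qquad[P_g]_1\le C,\qquad\Lambda\big((g-P_g)^2K_h\big)\le C\hat\lambda(h).
\]
\end{proposition}

In the next two propositions, we suppose that $0\le f\le L$, $\|f\|_{Lip}\le L$, and that Assumptions \ref{ass:1} and \ref{ass:2} hold.

\begin{proposition}\label{prop:occ}
Let $E$ be a $d$-dimensional space of functions with a Euclidean norm $|\cdot|$, and suppose that $\max\{\|g\|_\infty,\|g\|_{Lip}\}\le B|g|$ on $E$. Let $D\ge1$ be the smallest number such that
\[
D^{-1}\le\frac{\Lambda(g^2)+|g|^2}{Nm(g^2)+|g|^2}\le D\qquad\text{for all }g\in E\setminus\{0\}.
\]
Then $D$ has bounded moments, with constants depending also on $d$ and $B$.
\end{proposition}

For $h\in\mathcal D$, put $q_h(P)=Nm(P^2\chi_h^2)+[P]_h^2$. Let $D_h\ge1$ be the smallest number such that $D_h^{-1}q_h\le\hat q_h\le D_hq_h$, and let
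\[
\zeta_h=\sup\{|M(P\chi_h^2)|:\ P\in\mathcal P,\ q_h(P)=1\}.
\]

\begin{proposition}\label{prop:mart}
If $\beta\ge1$, the variables $D_{h_\pm}$ and $\zeta_{h_\pm}$, evaluated at the random scales $h_\pm$, have bounded moments.
\end{proposition}

\section{Comparison with the mean field limit}\label{sec:3}

We use two classical results. The first is the Burkholder--Rosenthal inequality (see \cite{LLP}): for a square integrable martingale $W$ starting from $0$ and for $p\ge2$,
\begin{equation}\label{eq:BR}
\E\sup_{t\le T}|W_t|^p\le C_p\Big(\E\langle W\rangle_T^{p/2}+\E\sup_{t\le T}|\Delta W_t|^p\Big).
\end{equation}

The second is the likelihood formula of Jacod \cite{Jacod}. The potentials are functionals of the initial values and of the spike trains marked by their weights, and these functionals do not involve $f$. Let $\Pr$ and $\Pr'$ have the same initial law. Suppose that the marked spikes of neuron $i$ have bounded predictable intensity $\gamma^i_t\,\nu(du)$ under $\Pr$ and $\tilde\gamma^i_t\,\nu(du)$ under $\Pr'$. These intensities determine the two laws. If they are bounded away from zero wherever they differ, the laws are equivalent, and for any stopping time $\sigma\le T$,
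\begin{equation}\label{eq:lik}
\log\frac{d\Pr}{d\Pr'}\Big|_{\mathcal F_\sigma}=\sum_i\int_{]0,\sigma]}\log\frac{\gamma^i_s}{\tilde\gamma^i_s}\,(dZ^i_s-\gamma^i_sds)+\sum_i\int_0^\sigma\psi(\gamma^i_s,\tilde\gamma^i_s)\,ds .
\end{equation}
Here $\psi(u,v)=u\log(u/v)-u+v$ lies in $[0,(u-v)^2/v]$, and the integrands are zero where the intensities agree. The Kullback--Leibler divergence on $\mathcal F_\sigma$ is the $\Pr$-expectation of the last sum.

We compare $X^i$ with a process which receives the limit input, but is reset at the true spike times of neuron $i$:
\[
\tilde X^i_t=X^i_0+\int_0^t\big(b(\tilde X^i_s)+wa_s\big)ds+\int_{]0,t]}\big(r(\tilde X^i_{s-})-\tilde X^i_{s-}\big)dZ^i_s .
\]

\begin{theorem}\label{theo:strong}
Under Assumption \ref{ass:1}, let $0\le f\le L$ and $\|f\|_{Lip}\le L$. Then
\[
S=\Big(\sum_{i=1}^N\sup_{t\le T}|X^i_t-\tilde X^i_t|^2\Big)^{1/2}
\]
has bounded moments under $\Pr^f$.
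\end{theorem}

For $r=\id$ and $\nu_0=\delta_{x_0}$, this is the strong approximation of \cite{DLLL}, which follows Kurtz \cite{Kurtz}. The general case is proved in the Appendix.

\begin{proof}[Proof of Proposition \ref{prop:occ}]
Define $\tilde\Lambda$ and $\tilde D$ like $\Lambda$ and $D$, with $\tilde X^i$ in place of $X^i$. Minkowski's inequality gives
\[
\big|\Lambda(g^2)^{1/2}-\tilde\Lambda(g^2)^{1/2}\big|\le B\sqrt T\,S\,|g| .
\]
Hence $D\le(1+B\sqrt TS)^2\tilde D$, and by Theorem \ref{theo:strong} it suffices to bound the moments of $\tilde D$.

\textbf{Step 1.} Let $\Q$ be a law under which the $\tilde X^i$ are independent copies of $\bar X$. Fix $y\ge1$, and let $e_1,\dots,e_d$ be an orthonormal basis of $E$ for the form $Nm(g^2)+y|g|^2$. Then $\|e_j\|_\infty^2\le B^2/y$. For fixed $j,j'$, the i.i.d. variables $G_i=\int_0^T(e_je_{j'})(\tilde X^i_t)dt$ satisfy
\[
|G_i|\le\frac{TB^2}y,\qquad\sum_i\E_\Q G_i^2\le\frac{TB^2}y\,Nm(|e_je_{j'}|)\le\frac{TB^2}y .
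\]
By Bernstein's inequality, outside an event of probability $2d^2e^{-cy}$, we have $|\tilde\Lambda(e_je_{j'})-Nm(e_je_{j'})|\le1/(2d)$ for all $j,j'$. In that case
\[
|\tilde\Lambda(g^2)-Nm(g^2)|\le\tfrac12\big(Nm(g^2)+y|g|^2\big)\qquad\text{for all }g\in E,
\]
which implies $\tilde D\le2y$. Thus $\Q(\tilde D>2y)\le2d^2e^{-cy}$. If $r=\id$, each $\tilde X^i$ depends only on $X^i_0$. We can then take $\Q=\Pr^f$, and the proof is complete.

\textbf{Step 2.} Suppose now that $f\ge l$. Let $\Q$ be the law under which neuron $i$ has intensity $f(\tilde X^i_{t-})\nu(du)$. Since $\tilde X^i$ is a functional of $X^i_0$ and $Z^i$ alone, the $\tilde X^i$ are independent copies of $\bar X$ under $\Q$.

Put $\ell=\log(d\Pr^f/d\Q)$. In \eqref{eq:lik}, the last sum is at most $CS^2$. The first sum is a $\Pr^f$-martingale with jumps bounded by $\log(L/l)$ and bracket at most $CS^2$. By \eqref{eq:BR} and Theorem \ref{theo:strong}, $\ell$ has bounded moments under $\Pr^f$. Consequently, for every $p$,
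\[
\Pr^f(\tilde D>2y)\le\Pr^f(\ell>cy/2)+e^{cy/2}\,\Q(\tilde D>2y)\le C_p\,y^{-p}.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:4}

\subsection{Proof of Proposition \ref{prop:bias}}

Choose $P_0\in\mathcal P$ with $[P_0]_h=1$ and $\Lambda(P_0^2K_h)=\hat\lambda(h)$. We first show that there exist $z_1,\dots,z_k\in[-2h,2h]$ such that
\begin{equation}\label{eq:roots}
|P_0(x)|\ge8^{-k}h^\alpha\prod_{i=1}^k|x-z_i|\qquad\text{for }|x|\le2h .
\end{equation}
Factorize $h^{-\beta}P_0(2hy)=\kappa\prod_{i\le d}(y-\xi_i)$ over $\mathbb C$, where $d\le k$. The absolute values of the coefficients of this polynomial sum to at least $[P_0]_h=1$. Hence $|\kappa|\prod_{i\le d}(1+|\xi_i|)\ge1$.

Let $y_i$ be the point of $[-1,1]$ closest to $\xi_i$. For $y\in[-1,1]$ we have
\[
|y-\xi_i|\ge\tfrac14(1+|\xi_i|)\,|y-y_i| .
\]
Indeed, if $|\xi_i|\le3$, this follows from $|y-\xi_i|\ge|y-y_i|$. Otherwise, it follows from $|y-\xi_i|\ge(1+|\xi_i|)/2$ and $|y-y_i|\le2$. Put $y_i=0$ for $d<i\le k$. Multiplying these inequalities gives $h^{-\beta}|P_0(2hy)|\ge4^{-k}\prod_{i\le k}|y-y_i|$, which is \eqref{eq:roots} with $z_i=2hy_i$.

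We now interpolate $g$ at $z_1,\dots,z_k$ and $0$. Recall the Hermite--Genocchi formula \cite{deBoor}: for $j\le k$, the divided difference $g[t_0,\dots,t_j]$ is $1/j!$ times the mean of $g^{(j)}(\sum_is_it_i)$, where $(s_0,\dots,s_j)$ is uniform on the simplex. Repeated nodes are allowed. Define
\[
P_g(x)=\sum_{j=0}^{k-1}g[z_1,\dots,z_{j+1}]\prod_{i\le j}(x-z_i)+g[z_1,\dots,z_k,0]\prod_{i\le k}(x-z_i).
\]
The divided differences are bounded by $1$ and $|z_i|\le2$, so $[P_g]_1\le C$. By Newton's formula,
\[
|g(x)-P_g(x)|=\big|g[z_1,\dots,z_k,x]-g[z_1,\dots,z_k,0]\big|\prod_{i\le k}|x-z_i|\le|x|^\alpha\prod_{i\le k}|x-z_i| .
\]
In particular $P_g(0)=g(0)$. By \eqref{eq:roots} and \eqref{eq:K}, we have $|g-P_g|\le2\cdot8^k|P_0|$ on the support of $K_h$. It remains to square this inequality and integrate it against $K_h\,d\Lambda$. \qed

\subsection{Proof of Proposition \ref{prop:mart}}

\textbf{Step 1: deterministic scales.} Fix $h\in\mathcal D$. Since $\beta\ge1$, \eqref{eq:scaling} allows us to apply Proposition \ref{prop:occ} to $E=\{P\chi_h:P\in\mathcal P\}$, with the norm $[P]_h$. So $D_h$ has bounded moments, uniformly in $h$.

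If $q_h(P)=1$, the martingale with terminal value $M(P\chi_h^2)$ has jumps at most $C[P]_h\le C$ and bracket at most $LD_h$. By \eqref{eq:BR}, $M(P\chi_h^2)$ has bounded moments. Now $\zeta_h^2$ is the sum of $M(P\chi_h^2)^2$ over a $q_h$-orthonormal basis, which is deterministic. Hence $\zeta_h$ has bounded moments, uniformly in $h$.

\textbf{Step 2: localization of $\hat h$.} Define $\lambda$ like $\hat\lambda$, with $Nm$ in place of $\Lambda$. It also satisfies \eqref{eq:growth}. Minimizing $\hat q_h$ and $q_h$ over $\{[P]_h=1\}$ gives
\begin{equation}\label{eq:lambda}
D_h^{-1}\le\frac{1+\hat\lambda(h)}{1+\lambda(h)}\le D_h\qquad(h\in\mathcal D).
\end{equation}
Let $h_0$ be the smallest $h\in\mathcal D$ with $\lambda(h)\ge1$, and put $h_0=1$ if there is none. We distinguish two cases for $h\in\mathcal D$.

If $h\le h_0/2$ and $\hat h\le h$, then $\hat\lambda(h)\ge1$. Hence $\hat\lambda(h_0/2)\ge(h_0/2h)^{2\alpha}$, whereas $\lambda(h_0/2)<1$. By \eqref{eq:lambda}, $2D_{h_0/2}\ge(h_0/2h)^{2\alpha}$.

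If $h_0\le h<\hat h$, then $h_0<1$, so that $\lambda(h)\ge(h/h_0)^{2\alpha}$, whereas $\hat\lambda(h)\le1$. By \eqref{eq:lambda}, $2D_h\ge(h/h_0)^{2\alpha}$.

Markov's inequality and Step 1 now yield $\Pr^f(h_\pm=2^jh_0)\le C2^{-2\alpha|j|}$ for all $j\in\mathbb Z$. Therefore, for $W=D$ or $W=\zeta$,
\[
\E^fW_{h_\pm}^p\le\sum_{h\in\mathcal D}\big(\E^fW_h^{2p}\big)^{1/2}\,\Pr^f(h_\pm=h)^{1/2}\le C_p .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{theo:main}, item a)}

Let $f$ and $f^\circ$ be as in Remark \ref{rem:local}, and put $\Gamma=\Lambda((f-f^\circ)^2)^{1/2}$. We have $m((f-f^\circ)^2)=0$. Proposition \ref{prop:occ}, applied to the line spanned by $f-f^\circ$, therefore shows that $\Gamma$ has bounded moments.

Apply Proposition \ref{prop:bias} to $f^\circ/L$ with $h=\hat h$. Since $\hat\lambda(\hat h)\le1$, we obtain a random $P_f\in\mathcal P$ such that
\[
P_f(0)=f(0),\qquad[P_f]_1\le C,\qquad\Lambda\big((f-P_f)^2K\big)^{1/2}\le C+\Gamma .
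\]
Put $\Delta=\hat P-P_f$. The first order condition in \eqref{eq:est}, taken in the direction $\Delta$, reads
\[
\hat Q(\Delta)=\Lambda\big((f-P_f)\Delta K\big)+M(\Delta K)-\langle P_f,\Delta\rangle_1,
\]
where $\langle\cdot,\cdot\rangle_1$ is the scalar product associated with $[\cdot]_1$. By Cauchy--Schwarz, the first and third terms are at most $(C+\Gamma)\hat Q(\Delta)^{1/2}$ in absolute value. For the second term, \eqref{eq:forms} gives
\[
|M(\Delta K)|\le\sum_\pm\vartheta_\pm\zeta_{h_\pm}\big(D_{h_\pm}\hat q_{h_\pm}(\Delta)\big)^{1/2}\le C\hat Q(\Delta)^{1/2}\sum_\pm\zeta_{h_\pm}D_{h_\pm}^{1/2}.
\]
We conclude that
\[
\hat Q(\Delta)^{1/2}\le C\Big(1+\Gamma+\sum_\pm\zeta_{h_\pm}D_{h_\pm}^{1/2}\Big)=:V .
\]

Finally, consider the function $g=\Delta\chi_{h_-}$, for which $g(0)=\hat f_N-f(0)$. By \eqref{eq:scaling} and \eqref{eq:forms},
\[
\|g\|_{C^\beta}^2+Nm(g^2)\le Cq_{h_-}(\Delta)\le CD_{h_-}\hat q_{h_-}(\Delta)\le CD_{h_-}V^2 .
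\]
The definition \eqref{eq:omega} and homogeneity now give
\[
|\hat f_N-f(0)|\le CD_{h_-}^{1/2}\,V\,\omega_N(f).
\]
The factor $D_{h_-}^{1/2}V$ has bounded moments by Proposition \ref{prop:mart} and H\"older's inequality. \qed

\subsection{Proof of Theorem \ref{theo:main}, item b)}

Choose $g$ with $\|g\|_{C^\beta}\le1$, $Nm^f(g^2)\le1$ and $g(0)\ge\omega_N(f)/2$. By mollification we may take $g$ smooth. Let $\rho=\min\{1,l/(2L)\}$, so that $f\ge l/2$ on $[-\rho,\rho]$. Put
\[
f_1=f+\kappa g\chi_\rho,\qquad\kappa=c_0\delta .
\]
For $c_0$ small enough, $\|f_1-f\|_{C^\beta}\le\delta$ and $\kappa\le l/4$. Then $f_1\ge l/4$ on $[-\rho,\rho]$, and $f_1$ satisfies our assumptions with $L+1$ and $3l/4$ in place of $L$ and $l$.

By \eqref{eq:lik}, and by Proposition \ref{prop:occ} applied to the line spanned by $g$, the Kullback--Leibler divergence of $\Pr^f$ from $\Pr^{f_1}$ is at most
\[
\frac{4\kappa^2}l\,\E^f\Lambda(g^2)\le C\kappa^2 .
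\]
Decreasing $c_0$, we obtain from Pinsker's inequality that the two laws are at total variation distance at most $1/2$. Every number $\theta$ satisfies $|\theta-f(0)|^2+|\theta-f_1(0)|^2\ge\kappa^2g(0)^2/2$. Integrating this against the minimum of the two laws, we find for every estimator that
\[
\max_{\varphi\in\{f,f_1\}}\E^\varphi|\hat\theta-\varphi(0)|^2\ge\frac{\kappa^2g(0)^2}8\ge c\,\delta^2\omega_N(f)^2 .
\]

It remains to compare the two moduli. Let $\|v\|_{C^\beta}\le1$ and $Nm^{f_1}(v^2)\le1$. By Proposition \ref{prop:occ} and Markov's inequality, there is a constant $C_1$ such that
\[
\Pr^{f_1}\big(\Lambda(v^2)\le C_1\big)\ge\tfrac9{10},\qquad\Pr^f\big(Nm^f(v^2)\le C_1(\Lambda(v^2)+1)\big)\ge\tfrac9{10}.
\]
The first event has $\Pr^f$-probability at least $4/10$, so the two events intersect. Hence $Nm^f(v^2)\le C_1(C_1+1)$, and so $|v(0)|\le C\omega_N(f)$. This proves $\omega_N(f_1)\le C\omega_N(f)$. The converse follows by exchanging $f$ and $f_1$. \qed

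\subsection{Proof of Theorem \ref{theo:rates} and of Corollary \ref{cor:minimax}}

We start with two general bounds, for $s,B>0$, with constants depending on $\beta$ and $s$. First, if $m([-h,h])\le Bh^s$ for all $h\le1$, then
\begin{equation}\label{eq:low}
\omega_N\ge c\min\{1,(BN)^{-\beta/(2\beta+s)}\}.
\end{equation}
To see this, take $g=ch^\beta\chi_h$ in \eqref{eq:omega}, with $h=\min\{1,(BN)^{-1/(2\beta+s)}\}$.

Second, if $m(dx)\ge B|x|^{s-1}dx$ on $[0,h]$ or on $[-h,0]$, then
\begin{equation}\label{eq:up}
\omega_N\le C\big(h^\beta+(BNh^s)^{-1/2}\big).
\end{equation}
Indeed, let $g$ be admissible in \eqref{eq:omega}, and let $P$ be its Taylor polynomial of degree $k$ at $0$. Then $|g-P|\le h^\beta$ on $[-h,h]$. Let $\mu$ be the probability measure proportional to $|x|^{s-1}dx$ on the interval in question. Rescaling and the equivalence of norms on $\mathcal P$ give
\[
|g(0)|=|P(0)|\le C\mu(P^2)^{1/2}\le C\big(h^\beta+\mu(g^2)^{1/2}\big),
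\]
and $\mu(g^2)\le s/(BNh^s)$.

\textbf{Item a).} Put $v=|F(0)|$. Constant functions show that $\min\{1,(NT)^{-1/2}\}\le\omega_N\le1$. If $v=0$, then $m=T\delta_0$ and the lower bound is an equality.

Let $v>0$. We have $|\frac d{dt}F(x_t)|\le\|F\|_{Lip}|F(x_t)|$ almost everywhere, so Gronwall's lemma gives $|F(x_t)|\asymp v$ on $[0,T]$. Thus $m$ has a density of order $1/v$ on the interval between $x_0$ and $x_T$, and vanishes elsewhere. This interval contains $[0,c_1v]$ or $[-c_1v,0]$, for some $c_1>0$. We apply \eqref{eq:low} and \eqref{eq:up} with $s=1$ and $B\asymp1/v$. In \eqref{eq:up} we take $h=\min\{c_1v,(v/N)^{1/(2\beta+1)}\}$, which gives $\omega_N\le C((v/N)^{\beta/(2\beta+1)}+N^{-1/2})$. This proves the claim.

\textbf{Item b).} The path $\bar X$ has finitely many jumps. Between them it is absolutely continuous, with speed at most $\bar v=\sup_J|b|+|w|L+1$ while it is in $J$. So a path whose range contains $J$ spends a time at least $\mathrm{Leb}(I)/\bar v$ in each Borel set $I\subset J$. Hence $m\ge c\,\mathrm{Leb}$ on $J$, and \eqref{eq:up} with $h\asymp N^{-1/(2\beta+1)}$ gives the upper bound. The Hardy--Littlewood maximal function of the finite measure $m$ is finite almost everywhere. At such points, \eqref{eq:low} applies with $s=1$.

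\textbf{Item c).} Apply \eqref{eq:low}, and \eqref{eq:up} with $h\asymp N^{-1/(2\beta+s)}$.

\textbf{Item d).} Admissible functions are $1$-Lipschitz. Therefore $\omega_N\le h+(Nm([-h,h]))^{-1/2}$ for all $h\ge0$, which gives both sufficiency statements. If $0\notin\supp m$, a fixed bump around $0$ is admissible for all $N$. Finally, for fixed $h>0$, the function $\chi_h/\sqrt{N(m([-h,h])+h)}$ is admissible for large $N$. Letting $h\to0$, we see that $N\omega_N^2\to\infty$ if $m(\{0\})=0$. \qed

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
Let $f\in H^*$. Continue the restriction of $f$ to $[x_0,x_T]=\supp m^f$ by its Taylor polynomials of degree $k$ at the endpoints, and cut off smoothly within distance $1$. This gives a function $f^\circ$ with $\|f^\circ\|_{C^\beta}\le CL$. Since $|F(x^*)|\le|b(x^*)|+|w|L$, the upper bound follows from Remark \ref{rem:local} and Theorem \ref{theo:rates} a).

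For the lower bound, apply Theorem \ref{theo:main} b) to $f_0$, with $f_0(x^*)$ in the role of $l$. The endpoint $x_T$ depends continuously on the rate in the uniform norm. Hence $f_1\in H^*$ if $\delta$ is small enough, independently of $N$. By Theorem \ref{theo:rates} a), we have $\omega_N(f_0)^2\ge cN^{-2\beta/(2\beta+1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:rough}}

Here $k=0$, so that $\hat\lambda(h)=h^{2\beta}\Lambda(K_h)$ and $\hat f_N=Y(K)/\hat Q(1)$, with $\hat Q(1)=\Lambda(K)+1\ge\hat h^{-2\beta}$. We write $\Lambda_t$ and $M_t$ for the analogues of $\Lambda$ and $M$ on $[0,t]$.

\textbf{Item a).} We have
\[
\hat Q(1)\,(\hat f_N-f(0))=\Lambda\big((f-f(0))K\big)-f(0)+M(K).
\]
By \eqref{eq:K} and \eqref{eq:forms}, it follows that
\[
|\hat f_N-f(0)|\le C\big(\hat h^\beta+\xi_{h_-}+\xi_{h_+}\big),\qquad\text{where }\ \xi_u=\frac{|M(\chi_u^2)|}{\Lambda(\chi_u^2)+u^{-2\beta}} .
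\]
Fix $u\in\mathcal D$. For $j\ge1$, let $\sigma_j=T\wedge\inf\{t:\Lambda_t(\chi_u^2)\ge2^ju^{-2\beta}\}$. Then $\E^fM_{\sigma_j}(\chi_u^2)^2\le L2^ju^{-2\beta}$. On the event where the denominator of $\xi_u$ lies in $[2^{j-1}u^{-2\beta},2^ju^{-2\beta}[$, we have $\sigma_j=T$. Summing over $j$ gives
\[
\E^f\xi_u^2\le\sum_{j\ge1}\frac{L2^ju^{-2\beta}}{4^{j-1}u^{-4\beta}}=4Lu^{2\beta}.
\]
On $\{\hat h\le h\}$ we have $\xi_{h_\pm}^2\le\sum_{u\in\mathcal D,\,u\le2h}\xi_u^2$. The expectation of this sum is at most $Ch^{2\beta}$.

\textbf{Item b).} Let $\rho=\min\{1,(l/2L)^{1/\beta}\}$, $g=h^\beta\chi_{\rho h/2}$ and $f_1=f+\kappa g$, with $\kappa=c_0\eps\delta$. Then $\|g\|_{C^\beta}\le C$, and $f_1\ge f\ge l/2$ on the support of $g$.

Put $\sigma=T\wedge\inf\{t:\Lambda_t(g^2)\ge2\}$. By \eqref{eq:lik}, the Kullback--Leibler divergence of $\Pr^f$ from $\Pr^{f_1}$ on $\mathcal F_\sigma$ is at most $4\kappa^2/l$. For $c_0$ small, we therefore have $\|f_1-f\|_{C^\beta}\le\delta$, and the total variation distance on $\mathcal F_\sigma$ is at most $\eps/2$.

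On $G=\{\hat h\ge h\}$, \eqref{eq:K} gives $\Lambda(g^2)\le\hat\lambda(h)\le1$, so that $\sigma=T$. Hence every event of $\mathcal F_T$ contained in $G$ belongs to $\mathcal F_\sigma$. This applies to $\{\hat h>h\}$, which proves the first assertion. It also applies to $G'=G\cap\{|\hat\theta-f(0)|<\kappa h^\beta/2\}$, and so
\[
\Pr^f(G\setminus G')+\Pr^{f_1}(G')\ge\Pr^f(G)-\eps/2\ge\eps/2 .
\]
On $G\setminus G'$, the estimator is at distance at least $\kappa h^\beta/2$ from $f(0)$. On $G'$, it is at distance at least $\kappa h^\beta/2$ from $f_1(0)$. The claim follows.

\textbf{Item c).} By symmetry we treat the case $F\ge l$. Put $h_N=N^{-1/(2\beta+1)}$, and consider the system up to time $T+1$. We have
\[
R^i_t:=X^i_t-x_0-\int_0^tF(X^i_s)ds=\mathcal M_t-A^i_t+\frac wN\sum_j\int_0^t\big(f(X^j_s)-f(X^i_s)\big)ds,
\]
where
\begin{equation}\label{eq:calM}
\mathcal M_t=\sum_j\Big(A^j_t-\frac wN\int_0^tf(X^j_s)ds\Big)
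\end{equation}
is a martingale. Let $\Theta=\max_i\sup_t|A^i_t|$. Since $f\le L$, we have $\E^f\Theta^p\le C_pN^{1-p}$. Gronwall's lemma gives $\sup_t|X^i_t-X^j_t|\le C\Theta$. By \eqref{eq:BR} and $Nh_N\ge1$, the oscillation of $\mathcal M$ on an interval of length $h_N$ has $L^p$ norm at most $C_p\sqrt{h_N/N}=C_ph_N^{1+\beta}$.

Fix a small $\eta>0$. Let $G_N$ be the event that every $R^i$ oscillates by at most $\eta h_N$ on every interval $[jh_N,(j+1)h_N]$ with $0\le jh_N\le T$. Recall that $N^{-1}=h_N^{1+2\beta}$. The preceding bounds, Markov's inequality and a union bound show that $\Pr^f(G_N^c)\le C_pN^{-p}$ for every $p$.

We now work on $G_N$. Let $\bar R^i$ be the linear interpolation of $R^i$ on this grid, and put $y=X^i-R^i+\bar R^i$. The path $y$ is absolutely continuous and starts from $x_0$. It satisfies $|y-X^i|\le\eta h_N$ and, for large $N$, $|\dot y-F(y)|\le2\eta$ almost everywhere. For small $\eta$, it therefore moves through $[x_0,\varrho]$ with speed between $(1-2\eta/l)F(y)$ and $C$, and does not return once it has left. It reaches $\varrho/2$ by the time
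\[
(1-2\eta/l)^{-1}\int_{x_0}^{\varrho/2}\frac{dx}{F(x)},
\]
which is at most $T$ for small $\eta$. So, for all $u\le\varrho/2$, the time that $y$ spends in $[-u,u]$ before $T$ is of order $u$.

Take $\eta\le1/8$. By \eqref{eq:K}, for fixed $\kappa>0$ and large $N$, we obtain
\[
\hat\lambda(\kappa h_N)\le C\kappa^{2\beta}\ \text{ if }\kappa\le1,\qquad\hat\lambda(\kappa h_N)\ge c\kappa^{2\beta+1}\ \text{ if }\kappa\ge1 .
\]
Hence $ch_N\le\hat h\le Ch_N$ on $G_N$. This proves the last assertion of c). The risk on $G_N$ is bounded by item a), with $h=Ch_N$. The contribution of $G_N^c$ is negligible by Cauchy--Schwarz, since $0\le\hat f_N\le\sum_iZ^i_T$ and this sum has $L^4$ norm $O(N)$. \qed

\section{Appendix}

\subsection{Well-posedness of the limit equation}

For a given measurable $a:[0,T]\to[0,L]$, equation \eqref{eq:limit} can be solved from one jump to the next. Let $\bar X$ and $\bar X'$ be the solutions for two inputs $a$ and $a'$, with the same initial value and the same Poisson measure. Let $\tau$ be the first time at which one of them spikes and the other does not.

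Since $\|r\|_{Lip}\le1$, Gronwall's lemma gives $|\bar X_t-\bar X'_t|\le C\int_0^t|a_s-a_s'|ds$ for $t<\tau$. Since $f$ is Lipschitz, the same bound then holds for $\Pr(\tau\le t)$. As $f$ is bounded, we obtain
\[
|\E f(\bar X_t)-\E f(\bar X'_t)|\le C\int_0^t|a_s-a'_s|ds .
\]
Picard iteration yields a unique fixed point.

\subsection{Proof of Theorem \ref{theo:strong}}

Let $n_i=\pi^i([0,T]\times[0,L]\times\R)$. These are i.i.d. Poisson variables, and $Z^i_T\le n_i$. We put $\Xi=\frac1N\sum_i(1+n_i)$ and
\[
\eta_t=\max_i\,\sup_{s\le t}\Big|\sum_{j\ne i}A^j_s-w\int_0^sa_udu\Big| .
\]
At a spike of neuron $i$, the distance $|X^i-\tilde X^i|$ does not increase. Between two such spikes before time $t$, the increments of the input error are at most $2\eta_t$. Applying Gronwall's lemma on each of these intervals, we get
\begin{equation}\label{eq:path}
\sup_{s\le t}|X^i_s-\tilde X^i_s|\le2(1+n_i)\,e^{\|b\|_{Lip}t}\,\eta_t .
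\end{equation}
Hence $S^2\le CN\eta_T^2\cdot\frac1N\sum_i(1+n_i)^2$. The last average has bounded moments by Jensen's inequality. So it suffices to show that $\sqrt N\eta_T$ has bounded moments.

With $\mathcal M$ as in \eqref{eq:calM}, we have
\begin{equation}\label{eq:eta}
\eta_t\le\sup_{s\le T}|\mathcal M_s|+\max_i\sup_{s\le T}|A^i_s|+|w|\int_0^t\Big|\frac1N\sum_jf(X^j_s)-a_s\Big|ds .
\end{equation}
By \eqref{eq:BR}, $\sqrt N\sup_s|\mathcal M_s|$ has bounded moments. The same is true of $\sqrt N\max_i\sup_s|A^i_s|$, because its square is at most the average of the i.i.d. variables $\big(\int_{[0,T]\times[0,L]\times\R}|u|\,d\pi^i\big)^2$.

To deal with the integral, let $\bar X^j$ solve \eqref{eq:limit} with $X^j_0$ and $\pi^j$. These processes are i.i.d. Let $\tau_j$ be the first time at which exactly one of $X^j$ and $\bar X^j$ spikes, so that $\bar X^j=\tilde X^j$ on $[0,\tau_j[$. The process $\phi_t=\frac1N\sum_j\ind_{\{\tau_j\le t\}}$ has compensator
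\[
\frac1N\sum_j\int_0^{t\wedge\tau_j}|f(X^j_s)-f(\tilde X^j_s)|ds\le C\,\Xi\,\eta_t,
\]
where we used \eqref{eq:path}. The compensated process $\mathcal N$ has jumps at most $1/N$ and bracket at most $LT/N$. By \eqref{eq:BR}, $\sqrt N\sup_s|\mathcal N_s|$ has bounded moments. Now
\begin{align*}
\Big|\frac1N\sum_jf(X^j_s)-a_s\Big|
&\le\frac LN\sum_j|X^j_s-\tilde X^j_s|+L\phi_s+\Big|\frac1N\sum_jf(\bar X^j_s)-a_s\Big|\\
&\le C\,\Xi\,\eta_s+L\sup_{u\le T}|\mathcal N_u|+\Big|\frac1N\sum_jf(\bar X^j_s)-a_s\Big| .
\end{align*}
The last term is an average of bounded, centered i.i.d. variables. Its $L^p$ norm is at most $C_pN^{-1/2}$, uniformly in $s$. Inserting these bounds in \eqref{eq:eta}, we obtain
\[
\eta_t\le\frac U{\sqrt N}+C\,\Xi\int_0^t\eta_sds\qquad(t\le T),
\]
where $U$ has bounded moments. The pathwise Gronwall lemma gives $\sqrt N\eta_T\le Ue^{CT\Xi}$. Finally, by Jensen's inequality, $\E e^{\kappa\Xi}\le\E e^{\kappa(1+n_1)}<\infty$ for every $\kappa>0$. H\"older's inequality completes the proof. \qed

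\end{document}
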